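\documentclass[10pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ax}{\operatorname{Ax}}
\newcommand{\calR}{\mathcal R}
\newcommand{\CR}{\mathcal C}
\newcommand{\FR}{\mathcal F}
\newcommand{\w}{\mathbf w}

\begin{document}

\title[An Elementary Proof of Small Cancellation Stability]{An Elementary Proof of Small Cancellation Stability for Generic Relators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F_m$ be a free group of rank $m\ge2$, and fix $q\ge1$ and $0<\lambda<1$. Kapovich proved that, with exponentially high probability, all automorphic images of a random $q$-tuple of words of length $n$ satisfy $C'(\lambda)$, and that the worst piece ratio in the orbit is $O_{\Pr}(\log n/n)$. His argument uses geodesic currents and the compactification of Outer space. We give a short self-contained proof that takes place in the Cayley tree of $F_m$.

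The proof rests on an explicit inequality. If the pieces of a tuple have length at most $\rho$, and each entry is longer than $\rho$ and contains $N$ disjoint copies of each of $m^2$ fixed positive words, then no automorphism produces a piece ratio above $(\rho+2m)/N$. We also deduce the Kapovich--Schupp Stability Conjecture, for an explicit generic class, and generic isomorphism rigidity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Small cancellation in an automorphic orbit}

Finitely many long random relators satisfy any prescribed small cancellation condition $C'(\lambda)$, and much of the theory of generic groups starts from this fact~\cite{AO96}. The isomorphism problem calls for more. By the Nielsen uniqueness theorem of Kapovich--Schupp~\cite{KS05}, an isomorphism between generic few-relator groups is induced by an automorphism of the free group, and one has no prior control over that automorphism. For one relator, Kapovich--Schupp--Shpilrain~\cite{KSS06} obtained isomorphism rigidity by using Magnus's theorem on normal closures. For several relators, the available substitute is a theorem of Greendlinger~\cite{Gre61}, which needs small cancellation to hold \emph{after} the automorphism has been applied. Kapovich~\cite{Kap26} recently showed that it does, thereby proving the Stability Conjecture of~\cite{KS05b}. Our purpose is to give an elementary proof of his theorem.

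We fix $m\ge2$, a basis $A=\{a_1,\dots,a_m\}$, and $F_m=F(A)$. Write $\FR_n$ for the set of freely reduced words of length $n$, and $\CR_n\subseteq\FR_n$ for the cyclically reduced ones. Following~\cite{Kap26}, a tuple is \emph{$\lambda$-stable} if each of its images under $\Aut(F_m)$ satisfies $C'(\lambda)$ once cyclically reduced and symmetrized. The quantity $\Delta_A$ is the supremum, over the whole orbit, of the ratio of the length of a piece to the length of a relator that it begins. Section~\ref{sec:prelim} has the full definitions.

\begin{mainthm}[Uniform $\lambda$-stability, Kapovich~\cite{Kap26}]\label{thm:A}
Fix $m\ge2$ and $q\ge1$. Let $\w_n$ be either a uniformly random element of $\CR_n^q$, or the entrywise cyclic reduction of a uniformly random element of $\FR_n^q$.
\begin{enumerate}[(1)]
\item For each $0<\lambda<1$ there exist $C,c>0$ such that, for all $n\ge1$,
\[
 \Pr(\w_n\text{ is root-free, irredundant and $\lambda$-stable})\ge1-Ce^{-cn}.
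\]
\item There exists $K=K(m)$ such that $\Pr\bigl(\Delta_A(\w_n)>K\log n/n\bigr)\to0$ as $n\to\infty$. In particular, $\Delta_A(\w_n)=O_{\Pr}(\log n/n)$.
\item For each $\epsilon>0$ there exist $C_\epsilon,c_\epsilon>0$ such that $\Pr(\Delta_A(\w_n)>\epsilon)\le C_\epsilon e^{-c_\epsilon n}$ for all $n\ge1$.
\end{enumerate}
\end{mainthm}

We derive Theorem~\ref{thm:A} from a deterministic statement. A \emph{test word} is one of the $m^2$ positive words
\[
 (ab)^{2m+1},\qquad a,b\in A,
\]
where $a=b$ is allowed.

\begin{mainthm}[Test-word stability criterion]\label{thm:B}
Let $\w=(w_1,\dots,w_q)$ be a root-free irredundant tuple of cyclically reduced words, and let $N\ge1$ and $0\le\rho<\min_i|w_i|$ be integers. Suppose that
\begin{enumerate}[(a)]
\item every piece of the symmetrization of $\w$ has length at most $\rho$;
\item every $w_i$ contains $N$ pairwise disjoint occurrences of each test word.
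\end{enumerate}
Then
\[
 \Delta_A(\w)\le\frac{\rho+2m}{N}.
\]
\end{mainthm}

For random words $\rho$ is logarithmic and $N$ is linear in $n$, which gives Theorem~\ref{thm:A}. To prove Theorem~\ref{thm:B}, we normalize an automorphism $\Phi$ by conjugation and put $L=\max_{a\in A}|\Phi(a)|$. Cancellation under $\Phi$ reaches a depth less than $mL$. Hence pieces of the image are shorter than $(\rho+2m)L$. On the other hand, $\Phi$ maps some test word, without cancellation, to a word of length at least $(2m+1)L$. Each occurrence of that test word leaves at least $L$ letters uncancelled, so the image relators have length at least $NL$. The factor $L$ drops out of the quotient.

The plan of comparing both pieces and relators with a Lipschitz constant of $\Phi$ is Kapovich's, and our upper bound on pieces is a version of the one in~\cite[Section~3]{Kap26}. The main difference lies in the lower bound on relators. In~\cite{Kap26} it is obtained from compactness of the closure of projectivized Outer space, continuity of the Kapovich--Lustig intersection form, the fact that the uniform current is filling, and large deviations for counting currents; compare also~\cite{KL15}. Here it is the direct count just described. We need no currents, $\mathbb R$-trees, boundaries or optimal maps, and all constants are explicit. The randomness is also easier to handle, since we need only a lower bound on the number of test words, and one estimate on repeated subwords controls pieces, proper powers, redundancy and cyclic reduction together. Apart from basic facts about free groups and trees, the only result quoted in the proof of Theorem~\ref{thm:A} is Chernoff's inequality for a binomial variable.

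Several ingredients have well-known antecedents. Bounded cancellation goes back to Cooper~\cite{Coo87}, and a bound linear in $L$ is due to Bestvina--Feighn--Handel~\cite[Lemma~3.1]{BFH97}. We prove the case we need by counting the values of an ultrametric on a finite set; we do not know a reference for this argument. That the middle of a long legal segment survives cancellation is a standard device in train track theory~\cite{BFH97}. Lemma~\ref{lem:normalize} is a crude form of White's theorem that maximal stretching is realized on a short loop; see~\cite[Proposition~3.15]{FM11}. Prescribed subwords were used by Cashen--Manning~\cite{CM15} to certify that a generic word is filling. The estimate on repeated subwords is of a standard kind; compare~\cite{AO96}.

\subsection{Generic isomorphism rigidity}

For a finite tuple $R$ of nontrivial elements of $F_m$, let $\calR(R)$ be its symmetrization, $N_R$ its normal closure, and $G_R=F_m/N_R$. Let $\mathcal D(n)$ consist of the tuples in $\CR_n^q$ that satisfy the hypotheses of Theorem~\ref{thm:B} for some $\rho,N$ with $6(\rho+2m)<N$. A \emph{relabeling} is an automorphism of $F_m$ that permutes $A^{\pm1}$.

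\begin{maincor}[Stability Conjecture and isomorphism rigidity]\label{cor:C}
Fix $m\ge2$ and $q\ge1$. Below, $S$ is any finite tuple of nontrivial elements of $F_m$ such that $\calR(S)$ satisfies $C'(1/6)$.
\begin{enumerate}[(1)]
\item The sets $\mathcal D(n)$ are exponentially generic and recognizable in polynomial time. If $R\in\mathcal D(n)$, $\Phi\in\Aut(F_m)$ and $\Phi(N_R)=N_S$, then $\calR(\Phi(R))=\calR(S)$.
\item There are exponentially generic sets $\mathcal Q(n)\subseteq\mathcal D(n)$ such that, for $R\in\mathcal Q(n)$, one has $G_R\cong G_S$ if and only if $\calR(\Phi(R))=\calR(S)$ for some $\Phi\in\Aut(F_m)$.
\item If $R\in\mathcal Q(n)$ and $S\in\mathcal Q(n')$, then $G_R\cong G_S$ if and only if $n=n'$ and $\calR(\Theta(R))=\calR(S)$ for some relabeling $\Theta$.
\end{enumerate}
\end{maincor}

Part~(1) contains the Stability Conjecture~\cite[Conjecture~1.2]{KS05b}. The corollary is due to Kapovich~\cite{Kap26}, for a class whose definition involves data chosen by compactness, and our deduction of it from stability follows his. We do not revisit the other results of~\cite{Kap26}, such as the criterion for arbitrary filling currents or the applications to boundaries, algorithms and enumeration.

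\subsection{Organization}

Section~\ref{sec:prelim} fixes terminology. Theorem~\ref{thm:B} is proved in Section~\ref{sec:criterion} and Theorem~\ref{thm:A} in Section~\ref{sec:random}. Section~\ref{sec:rigidity}, which is not needed for either theorem, proves Corollary~\ref{cor:C}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Words and small cancellation}

Elements of $F_m$ are regarded as freely reduced words. The length of $g$ is $|g|$, and the length of its cyclic reduction is $\|g\|=\lim_{k\to\infty}|g^k|/k$. A tuple $\mathbf g$ of nontrivial elements is \emph{root-free} if it has no proper power among its entries, and \emph{irredundant} if $g_i$ is not conjugate to $g_j^{\pm1}$ for $i\ne j$.

The \emph{symmetrization} $\calR(\mathbf g)$ is the set of all cyclically reduced conjugates of the elements $g_i^{\pm1}$. A \emph{piece} is a nonempty common prefix of two different words of $\calR(\mathbf g)$. Condition $C'(\lambda)$ requires $|v|<\lambda|r|$ whenever a piece $v$ is a prefix of $r\in\calR(\mathbf g)$. For root-free irredundant $\mathbf g$, set
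\[
 \Delta_A(\mathbf g)=\sup\frac{|v|}{|r|},
\]
where $\Phi$ ranges over $\Aut(F_m)$, $r$ over $\calR(\Phi(\mathbf g))$, and $v$ over the pieces of $\calR(\Phi(\mathbf g))$ that are prefixes of $r$. The empty supremum is $0$. For all other tuples set $\Delta_A(\mathbf g)=\infty$. So a tuple with $\Delta_A<\lambda$ is root-free, irredundant and $\lambda$-stable. Composing $\Phi$ with an inner automorphism does not change $\calR(\Phi(\mathbf g))$.

Subsets of $\CR_n^q$ are \emph{exponentially generic} if their complements have proportion at most $Ce^{-cn}$, for some $C,c>0$ independent of $n$.

\subsection{Axes in the Cayley tree}

Let $T$ be the Cayley tree of $F_m$ with respect to $A$, with path metric $d$. Each $g\ne1$ translates along a line $\Ax(g)$, which lies in every nonempty $g$-invariant subtree. This line passes through $1$ exactly when $g$ is cyclically reduced, and its two rays from $1$ then read $ggg\cdots$ and $g^{-1}g^{-1}g^{-1}\cdots$.

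\begin{lem}[Overlaps of axes]\label{lem:axes}
Let $\w$ be a tuple of cyclically reduced words, all longer than $\rho$, whose pieces have length at most $\rho$. Let $g,g'$ be conjugates of entries of $\w$ or of their inverses, with $g'\ne g^{\pm1}$. Then $\Ax(g)\cap\Ax(g')$ contains at most $\rho$ edges.
\end{lem}

\begin{proof}
Otherwise, after conjugating $g$ and $g'$ simultaneously, both axes contain a segment $[1,v]$ with $|v|=\rho+1$. Then $g,g'\in\calR(\w)$. The word $v$ is a prefix of one of $g^{\pm1}$ and of one of $(g')^{\pm1}$. Since $g'\ne g^{\pm1}$, it is a piece, a contradiction.
\end{proof}

\section{The test-word stability criterion}\label{sec:criterion}

\subsection{Bounded backtracking}

Given $\Phi\in\Aut(F_m)$, put $L=\max_{a\in A}|\Phi(a)|$. Let $T_\Phi$ be the tree obtained from $T$ by subdividing each edge $[g,ga]$, $a\in A$, into $|\Phi(a)|$ edges. Let
\[
 f\colon T_\Phi\to T
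\]
map each subdivided edge $[g,ga]$ isomorphically onto the segment $[\Phi(g),\Phi(ga)]$. Thus $f$ sends edges to edges, and $f(gx)=\Phi(g)f(x)$.

\begin{lem}[Bounded backtracking]\label{lem:bbt}
Let $x,y$ be vertices of $T_\Phi$ with $f(x)=f(y)$. Then $d(f(z),f(x))<mL$ for every vertex $z\in[x,y]$.
\end{lem}

\begin{proof}
The tree $T_\Phi$ has $1+\sum_{a\in A}(|\Phi(a)|-1)\le mL$ orbits of vertices. Since $\Phi$ is bijective, each of them meets $X=f^{-1}(1)$ exactly once. Hence $|X|\le mL$.

For vertices $x,y$ with $f(x)=f(y)$, put
\[
 \delta(x,y)=\max_{z\in[x,y]}d(f(z),f(x)).
\]
The function $\delta$ is $F_m$-invariant, so it takes all of its values on $X\times X$. Since $[x,y]\subseteq[x,u]\cup[u,y]$ for every $u$, the relation $\delta\le j$ is an equivalence relation on $X$ for each $j\ge0$.

We claim that if $D\ge1$ is a value of $\delta$, then so is $D-1$. Let $\delta(x,y)=D$ be attained at $z$, and put $o=f(x)$. Let $[x',y']$ be the largest subsegment of $[x,y]$, with vertices as endpoints, that contains $z$ and whose image avoids $o$. This image lies in one component of $T\setminus\{o\}$. Both $f(x')$ and $f(y')$ are adjacent to $o$, so both equal the unique neighbor $o'$ of $o$ in that component. Every vertex of the component is closer to $o'$ than to $o$ by exactly one. Therefore $\delta(x',y')=D-1$.

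Thus, if $D$ is a value of $\delta$, the equivalence relations $\delta\le j$ on $X$ become strictly coarser at each step as $j$ runs through $0,1,\dots,D$. The number of classes drops each time, so $D<|X|\le mL$.
\end{proof}

\subsection{Pieces are short}

\begin{lem}[Upper bound for pieces]\label{lem:pieces}
Let $\w$ and $\rho$ be as in Lemma~\ref{lem:axes}. Then every piece $v$ of $\calR(\Phi(\w))$ satisfies $|v|<(\rho+2m)L$.
\end{lem}

\begin{proof}
Let $v$ be a common prefix of distinct $r,r'\in\calR(\Phi(\w))$. As $r$ and $r^{-1}$ begin with different letters, $r'\ne r^{\pm1}$. Let $\gamma,\gamma'$ be the axes of $\Phi^{-1}(r)$ and $\Phi^{-1}(r')$, viewed in $T_\Phi$. Put $J=\gamma\cap\gamma'$ if these lines meet, and otherwise let $J$ consist of the vertex of $\gamma$ nearest to $\gamma'$. Every segment from $\gamma$ to $\gamma'$ meets $J$. By Lemma~\ref{lem:axes}, $J$ has at most $\rho L$ edges in $T_\Phi$, so $f(J)$ has diameter at most $\rho L$.

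The subtree $f(\gamma)$ is $r$-invariant, so it contains $\Ax(r)\supseteq[1,v]$. Likewise $f(\gamma')\supseteq[1,v]$. Hence each of the vertices $1$ and $v$ can be written as $f(x)=f(y)$ with $x\in\gamma$ and $y\in\gamma'$. Since $[x,y]$ meets $J$, Lemma~\ref{lem:bbt} places each of them at distance less than $mL$ from $f(J)$. Thus $|v|=d(1,v)<\rho L+2mL$.
\end{proof}

\subsection{Relators are long}

Call $\Phi$ \emph{normalized} if it minimizes $\sum_{a\in A}|\Phi(a)|$ within its outer class.

\begin{lem}[A word without cancellation]\label{lem:normalize}
If $\Phi$ is normalized, there are $a,b\in A$ such that $|\Phi(a)|=L$ and the concatenation $\Phi(a)\Phi(b)$ is cyclically reduced as written.
\end{lem}

\begin{proof}
Choose $a$ with $|\Phi(a)|=L$. If $\Phi(a)$ is cyclically reduced, take $b=a$. Otherwise $\Phi(a)$ begins with a letter $x$ and ends with $x^{-1}$. Conjugation $g\mapsto x^{-1}gx$ shortens $\Phi(a)$, so by minimality it lengthens some $\Phi(b)$ with $b\in A$. Then $\Phi(b)$ neither begins with $x$ nor ends with $x^{-1}$, as required.
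\end{proof}

\begin{lem}[Lower bound for relators]\label{lem:length}
Let $\Phi$ be normalized, and let $w$ be a cyclically reduced word containing $N$ pairwise disjoint occurrences of each test word. Then $\|\Phi(w)\|\ge NL$.
\end{lem}

\begin{proof}
Take $a,b$ from Lemma~\ref{lem:normalize}, and let $k\ge1$. The segment $P=[1,w^k]$ of $T_\Phi$ contains $kN$ edge-disjoint subsegments $\sigma$ coming from occurrences of $(ab)^{2m+1}$. Each $\sigma$ has at least $(2m+1)L$ edges, and $f$ is isometric on $\sigma$, because $f(\sigma)$ reads the reduced word $(\Phi(a)\Phi(b))^{2m+1}$. Discard $mL$ edges at each end of $\sigma$, and call the remaining edges \emph{central}. In total $P$ has at least $kNL$ central edges.

Let $e$ be a central edge of $\sigma$, and suppose that another edge $e'$ of $P$ has the same unoriented image. Then $e'$ is not in $\sigma$. Choose endpoints $x$ of $e$ and $y$ of $e'$ with $f(x)=f(y)$. The segment $[x,y]$ contains an endpoint $z$ of $\sigma$, and $d(f(z),f(x))\ge mL$ since $e$ is central. This contradicts Lemma~\ref{lem:bbt}.

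So there are at least $kNL$ edges of $T$ that the path $f(P)$ crosses exactly once. Each of them separates the endpoints $1$ and $\Phi(w)^k$ of this path. Hence $|\Phi(w)^k|\ge kNL$. Divide by $k$ and let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
In the definition of $\Delta_A(\w)$ it is enough to consider normalized $\Phi$. For such $\Phi$, the pieces of $\calR(\Phi(\w))$ are shorter than $(\rho+2m)L$ by Lemma~\ref{lem:pieces}, and its words have length at least $NL$ by Lemma~\ref{lem:length}.
\end{proof}

\section{Random reduced words}\label{sec:random}

Let $W_1,\dots,W_q$ be independent and uniform in $\FR_n$. Reveal their letters from left to right, one word after another. Given the letters revealed so far:
\begin{enumerate}
\item[(P1)] any specified letter comes next with probability at most $1/(2m-1)$;
\item[(P2)] any specified letter that keeps the current word reduced comes next with probability at least $1/(2m)$.
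\end{enumerate}

\subsection{Repeated subwords}

An \emph{$\ell$-window} is a set of $\ell$ consecutive positions in one of the $W_i$. An \emph{$\ell$-repeat} is a pair of distinct $\ell$-windows, possibly overlapping, that carry equal or mutually inverse words.

\begin{lem}[Repeats are rare]\label{lem:repeat}
For $\ell\ge1$, an $\ell$-repeat exists with probability at most $q^2n^2(2m-1)^{-\ell}$.
\end{lem}

\begin{proof}
There are at most $q^2n^2$ ways to choose an unordered pair of windows together with one of the alternatives ``equal'' and ``inverse''. Overlapping windows cannot carry inverse words, since their overlap would carry a nonempty reduced word equal to its own inverse. In all other cases, each letter of the later window is prescribed by a letter revealed before it. By (P1), this has probability at most $(2m-1)^{-\ell}$.
\end{proof}

\begin{lem}[From repeats to cyclic words]\label{lem:cyclic}
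Suppose that $1\le\ell\le n/5$ and there is no $\ell$-repeat. Write $W_i=u_iw_iu_i^{-1}$, without cancellation and with $w_i$ cyclically reduced. Then $|u_i|<\ell$ and $|w_i|>3\ell$. The tuple $\w=(w_1,\dots,w_q)$ is root-free and irredundant, and its pieces are shorter than $3\ell$.
\end{lem}

\begin{proof}
If $|u_i|\ge\ell$, the first and last $\ell$-windows of $W_i$ form a repeat. So $|u_i|<\ell$ and $|w_i|>n-2\ell\ge3\ell$.

Index the cyclic shifts of the words $w_i^{\pm1}$ by the entry $i$, the sign, and the starting position. Suppose that shifts of $w_i^\alpha$ and $w_j^\beta$ with different indices share a prefix of length $3\ell$. Cut this prefix into three blocks of length $\ell$. Each of the two shifts wraps around at most once, so some block $v$ wraps around in neither. It gives windows in $W_i$ and $W_j$ carrying $v^\alpha$ and $v^\beta$. If these windows coincided, we would have $i=j$, then $\alpha=\beta$ because $v\ne v^{-1}$, and then equal starting positions. So the windows form a repeat, a contradiction.

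This bounds the pieces. It also shows that shifts with different indices are different words, so $\w$ is root-free and irredundant.
\end{proof}

\subsection{Occurrences of test words}

Put
\[
 h=4m+3,\qquad p=(2m)^{-h},\qquad \kappa=\frac{p}{4h}.
\]
The \emph{middle} of $W_i$ is what remains after deleting $\lfloor n/5\rfloor$ letters at each end.

\begin{lem}[Test words are frequent]\label{lem:test}
Let $n\ge10h$. With probability at least $1-qm^2e^{-\kappa n/4}$, the middle of every $W_i$ contains at least $\kappa n$ pairwise disjoint occurrences of each test word.
\end{lem}

\begin{proof}
Fix $i$ and a test word $\tau$, so that $|\tau|=h-1$. The middle of $W_i$ contains $k=\lfloor3n/(5h)\rfloor\ge n/(2h)$ disjoint $h$-windows. Whatever precedes such a window, some $a\in A$ does not cancel the previous letter, since $m\ge2$. By (P2), the window carries the positive word $a\tau$ with conditional probability at least $p$. So the number of these windows ending in $\tau$ stochastically dominates a binomial variable $Y$ with parameters $k,p$. Chernoff's inequality gives $\Pr(Y\le kp/2)\le e^{-kp/8}$, and $kp/2\ge\kappa n$. Now sum over $i$ and $\tau$.
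\end{proof}

\subsection{Uniform stability}

\begin{prop}[Explicit estimate]\label{prop:master}
Let $\w_n$ be as in Theorem~\ref{thm:A}, let $n\ge10h$, and let $\ell$ be an integer with $1\le\ell\le n/5$. Outside an event of probability at most
\begin{equation}\label{eq:failure}
 3qm^2e^{-\kappa n/4}+3q^2n^2(2m-1)^{-\ell},
\end{equation}
the tuple $\w_n$ satisfies the hypotheses of Theorem~\ref{thm:B} with $\rho=3\ell$ and $N=\lceil\kappa n\rceil$, and hence
\begin{equation}\label{eq:Delta}
 \Delta_A(\w_n)\le\frac{3\ell+2m}{\kappa n}.
\end{equation}
\end{prop}

\begin{proof}
In the freely reduced model, combine Lemmas~\ref{lem:repeat}--\ref{lem:test}. The middle of $W_i$ lies inside $w_i$, because $|u_i|<\ell\le\lfloor n/5\rfloor$.

The cyclically reduced model arises by conditioning each $W_i$ to be cyclically reduced. By (P1) applied to the last letter, this condition has probability at least $2/3$. Each event in the union bounds of Lemmas~\ref{lem:repeat} and~\ref{lem:test} concerns at most two of the independent words $W_i$. Conditioning therefore multiplies its probability by at most $9/4<3$.
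\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For part~(2), take $\ell=\lceil3\log n\rceil$ with $n$ large. Then $(2m-1)^{-\ell}\le n^{-3}$, so \eqref{eq:failure} tends to $0$, while \eqref{eq:Delta} gives $\Delta_A(\w_n)\le(10/\kappa)\log n/n$.

For part~(3), take $\ell=\lfloor\theta n\rfloor$ with $\theta=\min\{1/5,\kappa\epsilon/4\}$. For large $n$ the right side of \eqref{eq:Delta} is less than $\epsilon$, and \eqref{eq:failure} is exponentially small. The finitely many other $n$ are covered by increasing $C_\epsilon$.

Part~(1) is a consequence of part~(3) with $\epsilon=\lambda/2$.
\end{proof}

\begin{rem}[Growing numbers of relators]
The constant $\kappa$ depends only on $m$, and \eqref{eq:failure} is quadratic in $q$. So, for each $\lambda$, the same choice of $\ell$ proves part~(1) when $q\le e^{\eta n}$, provided that $\eta=\eta(m,\lambda)>0$ is small enough.
\end{rem}

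\section{Isomorphism rigidity}\label{sec:rigidity}

\subsection{Nielsen, Whitehead and Greendlinger input}

We use three published results.

\begin{thm}\label{thm:input}
Fix $m\ge2$ and $q\ge1$.
\begin{enumerate}[(1)]
\item \textup{(Kapovich--Schupp \cite[Theorem~B]{KS05}.)} There are exponentially generic sets $\mathcal P(n)\subseteq\CR_n^q$ such that, for $R\in\mathcal P(n)$, every generating $m$-tuple of $G_R$ is Nielsen equivalent to the image of $(a_1,\dots,a_m)$.
\item \textup{(Kapovich--Schupp--Shpilrain \cite[Theorems~A, B and Section~8]{KSS06}.)} There are exponentially generic sets $\mathcal Z(n)\subseteq\CR_n$ such that, for $w\in\mathcal Z(n)$ and $\Phi\in\Aut(F_m)$, the following hold. One has $\|\Phi(w)\|\ge n$. If equality holds, then $\Phi(w)$ is conjugate to $\Theta(w)$ for some relabeling $\Theta$. If $\Phi(w)$ is conjugate to $w$, then $\Phi$ is inner.
\item \textup{(Greendlinger's lemma \cite[Chapter~V, Theorem~4.5]{LS77}.)} Let $\mathcal Y$ be a symmetrized $C'(1/6)$ set, and let $z\notin\mathcal Y$ be a nontrivial cyclically reduced word in its normal closure. Then some cyclic shift of $z$ contains disjoint subwords $v_1,v_2$ such that each $v_i$ is a prefix of a word $s_i\in\mathcal Y$ with $|v_i|>|s_i|/2$.
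\end{enumerate}
\end{thm}

Genericity with respect to words of length at most $n$ implies the form stated here, since the words of length exactly $n$ make up a proportion bounded away from zero.

\begin{lem}[Greendlinger~\cite{Gre61}]\label{lem:green}
Two symmetrized $C'(1/6)$ sets $\mathcal X,\mathcal Y$ with the same normal closure are equal.
\end{lem}

\begin{proof}
Otherwise let $z$ be a shortest word lying in just one of them, say $z\in\mathcal X\setminus\mathcal Y$. Take $v_i,s_i$ from Theorem~\ref{thm:input}(3). Then $|s_1|+|s_2|<2|z|$, so we may assume $|s_1|<|z|$. By minimality, $s_1\in\mathcal X$. Now $v_1$ is a prefix of $s_1$ and of a cyclic shift of $z$, which are different words of $\mathcal X$. So $v_1$ is a piece of $\mathcal X$ with $|v_1|>|s_1|/2$, a contradiction.
\end{proof}

\subsection{The generic rigidity class}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Proposition~\ref{prop:master} with $\ell=\lfloor\kappa n/20\rfloor$ shows that $\mathcal D(n)$ is exponentially generic. To test membership, compare all cyclic shifts of the entries and their inverses, and count disjoint occurrences of each test word greedily. This decides root-freeness and irredundancy and finds the best $\rho$ and $N$, in polynomial time. By Theorem~\ref{thm:B}, every $R\in\mathcal D(n)$ is $1/6$-stable. Lemma~\ref{lem:green}, applied to $\calR(\Phi(R))$ and $\calR(S)$, completes part~(1).

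Put $\mathcal Q(n)=\mathcal D(n)\cap\mathcal P(n)\cap\mathcal Z(n)^q$. The ``if'' directions of (2) and (3) are clear. Let $R\in\mathcal Q(n)$, let $\Psi\colon G_S\to G_R$ be an isomorphism, and let $\pi_R,\pi_S$ be the quotient maps from $F_m$. The elements $\Psi\pi_S(a_i)$ generate $G_R$. By Theorem~\ref{thm:input}(1), $\Psi\pi_S=\pi_R\Phi^{-1}$ for some $\Phi\in\Aut(F_m)$. Comparing kernels gives $N_S=\Phi(N_R)$, so $\calR(\Phi(R))=\calR(S)$ by part~(1). This proves part~(2).

Suppose also that $S\in\mathcal Q(n')$. The first entry $r_1$ of $R$ has $\Phi(r_1)$ conjugate to $s^{\pm1}$ for an entry $s$ of $S$. Theorem~\ref{thm:input}(2), applied to $r_1$ and to $s$, gives $n'\ge n$ and $n\ge n'$. It then gives a relabeling $\Theta$ such that $\Theta^{-1}\Phi$ preserves the conjugacy class of $r_1$, and hence is inner. Thus $\calR(\Theta(R))=\calR(S)$, proving part~(3).
\end{proof}

\section*{Disclosure of AI use}

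This paper was written by an AI system. Its proofs have not been refereed or formally verified.

\end{document}
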